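\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\Re}{\operatorname{Re}}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
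\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Convergence of Galerkin Evans Functions]
{Convergence of Galerkin Evans Functions for Elliptic Systems on Cylinders: Optimal Renormalization and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesztesy, Latushkin, and Zumbrun showed that the Galerkin Evans functions of a Schr\"odinger operator on a periodic cylinder of dimension $d=2,3$ converge after renormalization. Their rate is $J^{(d-4)/4}$ in the cutoff $J$, for potentials with $3/2$ transverse derivatives. We prove convergence in every dimension, for strongly elliptic systems of any order with bounded measurable coefficients, for fronts as well as pulses, and for arbitrary Galerkin spaces. The renormalizing factor is the exponential of a polynomial that is read off from the Evans function itself. We determine the least degree of this polynomial and, for Fourier truncations, the optimal rate in terms of the degree and of the smoothness of the coefficients.

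For the original sequence of $2$-modified determinants we find the exact asymptotics: the relative error is $J^{d-4}\big[(16\pi)^{-1}\int W^2+o(1)\big]$, where $W$ is the decaying part of the potential. For $d=3$ this holds for all $W\in L^2$. For $d=2$ it holds under a logarithmic smoothness condition, and it can fail for continuous $W$.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

The stability of a standing or traveling wave in a cylinder $\bbR\times\Omega$ of dimension $d$ is governed by the spectrum of the linearized operator $L$. A standard way to locate its eigenvalues is to project onto finitely many transverse modes \cite{LPSS00}, \cite{LMNT09}. This gives a system of ordinary differential equations, which has an Evans function $\cE_J(z)$ in the sense of \cite{AGJ90}. The sequence $\cE_J$ generally diverges as the cutoff $J$ grows. One would like to know how to renormalize it, and how fast it then converges.

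The basic result is due to Gesztesy, Latushkin, and Zumbrun \cite[Theorems 4.9 and 4.15]{GLZ08}. For $L=-\Delta+V_\infty+W$ on $\bbR\times\bbT^{d-1}$, $d=2,3$, they proved that
\begin{equation}\label{1.1}
e^{\Theta_J}\cE_J=\cF_{2,J},\qquad \cF_{2,J}-\cF_2=O\big(J^{(d-4)/4}\big).
\end{equation}
Here $\cF_2$ is the $2$-modified Fredholm determinant of the Birman--Schwinger operator, $\cF_{2,J}$ is that of its truncation, and $\Theta_J$ is the trace of the truncation. Their hypotheses include $W\in L^2(\bbR;H^{3/2}(\bbT^{d-1}))$. Higher dimensions, fronts, and first-order terms are discussed there only in remarks.

Ledoux, Malham, Niesen, and Th\"ummler \cite{LMNT09} computed Galerkin Evans functions of nonplanar fronts, observed their divergence, and attributed it to the lack of the right exponential factor. Oh and Sandstede \cite{OS10} used Galerkin Evans functions for periodic waves. Infinite-dimensional Evans and Jost functions were constructed in \cite{LP15}, \cite{GN14}, and \cite{CLS22}, and one-dimensional fronts were related to Fredholm determinants in \cite{KM15}. Projection methods for determinants in one dimension are analyzed in \cite{Bo10} and \cite{JZ12}, and mode sums for separable operators are renormalized in \cite{DK06}. We know of no published improvement of \eqref{1.1}. We improve it here in three ways.

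First, we remove the restrictions on the dimension, the operator, and the Galerkin spaces. Let $L$ be a strongly elliptic system of order $2m$ with bounded measurable coefficients. These have limits at the two ends of the cylinder, which may differ and may depend on the transverse variable. Let $\kappa\le 2m$ be the order of the part of $L$ that varies along the axis. We define $\cE_J$ with Kato's analytic bases, as is customary in computations \cite{BZ02}, and put
\begin{equation}\label{1.2}
\cD_{p,J}(z)=\cE_J(z)\exp\bigg(-\sum_{l=0}^{p-1}\frac{(\log\cE_J)^{(l)}(z_0)}{l!}(z-z_0)^l\bigg),
\qquad \sigma=2m(p+1)-\kappa ,
\end{equation}
where $p\ge1$ and $z_0$ lies to the left of the spectrum. Theorem \ref{t3.1} states that $\cD_{p,J}$ converges whenever $\sigma>d$. The limit $\cD_p$ does not depend on the Galerkin spaces, and its zeros are the eigenvalues of $L$ with their algebraic multiplicities.

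Second, for Fourier truncations and coefficients with $s$ transverse derivatives, Theorem \ref{t4.2} gives
\begin{equation}\label{1.3}
\cD_{p,J}-\cD_p=O\big(J^{d-\sigma}+J^{-2s}\big).
\end{equation}
Lower-order coefficients need fewer derivatives. For $m=1$, a merely bounded potential counts as $s=1$. By Theorem \ref{t4.4}, the condition $\sigma>d$ and both terms in \eqref{1.3} are optimal. For reaction--diffusion fronts in dimensions two and three, \eqref{1.3} says that the quotient $\cE_J(z)/\cE_J(z_0)$ converges at rate $J^{d-4}$. For smooth coefficients, any algebraic rate is reached by increasing $p$.

Third, we return to the normalization of \cite{GLZ08}. Theorem \ref{t5.1} extends \eqref{1.1} to all dimensions with optimal exponents. In the setting of \cite{GLZ08}, and under weaker hypotheses, Theorem \ref{t5.2} gives
\begin{equation}\label{1.4}
\lim_{J\to\infty}J^{4-d}\big(\cF_{2,J}(z)-\cF_2(z)\big)
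=\frac{\cF_2(z)}{16\pi}\int_{\bbR\times\bbT^{d-1}}W^2\,dx\,dy .
\end{equation}
The true exponent is thus four times that in \eqref{1.1}.

The proofs start from a trace formula for the derivatives of $\log\cE_J$. For scalar ordinary differential operators with decaying coefficients, such formulas are known; see \"Ostensson and Yafaev \cite{OY11} and the references there. For fronts there are boundary terms, and Kato's bases make them vanish. We also use the exponential weights of Combes and Thomas \cite{CT73}, the Galerkin error identities described in \cite{BO91}, and Jackson-type approximation by banded operators as in \cite{GK10}. As in \cite{GLZ08}, we work outside the essential spectrum. Hyperbolic--parabolic systems are not treated.

{\bf Plan of the paper.} Section \ref{s2} introduces the truncated problems and proves the trace formula. Section \ref{s3} proves convergence. Section \ref{s4} treats rates and optimality, and Section \ref{s5} treats modified Fredholm determinants.

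\section{The truncated problems and their Evans functions}\label{s2}

\subsection{The setting}
Let $d\ge2$ and $m,n\ge1$. The cross-section $\Omega$ is either $\bbT^{d-1}=(\bbR/2\pi\bbZ)^{d-1}$ or a bounded Lipschitz domain in $\bbR^{d-1}$. Points of $\bbR\times\Omega$ are written $(x,y)$. We put $I_k=[k,k+1)$ and $\jb{t}=(1+|t|^2)^{1/2}$. The indicator functions of $I_k\times\Omega$ and $\bbR_\pm\times\Omega$ are $\chi_k$ and $\chi_\pm$. The trace ideals are denoted by $\cB_q$, their norms by $\|\cdot\|_q$, and singular values by $\mathsf s_l(\cdot)$.

Boundary conditions are specified by a closed subspace $X$ of $H^m(\Omega;\bbC^n)$ containing $H_0^m(\Omega;\bbC^n)$. Let $\cH=L^2(\bbR\times\Omega;\bbC^n)$, let $\cV$ be the closure of $C_0^\infty(\bbR)\otimes X$ in $H^m(\bbR\times\Omega;\bbC^n)$, and let $\cW$ be the antidual of $\cV$. For $|\alpha|\le m$ we have the maps $\partial^\alpha\colon\cV\to\cH$ and $(\partial^\alpha)^*\colon\cH\to\cW$. For $\alpha=0$ they are the embeddings $\iota$ and $\iota^*$. We consider
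\[
L=\sum_{|\alpha|,|\beta|\le m}(\partial^\alpha)^*a_{\alpha\beta}\,\partial^\beta\colon\cV\to\cW ,
\]
and use the same letter for the associated closed operator in $\cH$.

\begin{hypothesis}\label{h2.1}
$(i)$ $a_{\alpha\beta}\in L^\infty(\bbR\times\Omega;\bbC^{n\times n})$, and there are $z_0\in\bbR$ and $c>0$ such that
\begin{equation}\label{2.1}
\Re\langle(L-z_0)u,u\rangle\ge c\|u\|_\cV^2,\quad u\in\cV .
\end{equation}
$(ii)$ There are $a^\pm_{\alpha\beta}\in L^\infty(\Omega;\bbC^{n\times n})$ with
$\sum_{\pm k\ge0}\|a_{\alpha\beta}-a^\pm_{\alpha\beta}\|_{L^\infty(I_k\times\Omega)}<\infty$.\\
$(iii)$ The integer $\kappa\in[0,2m]$ is such that $a_{\alpha\beta}$ is independent of $x$ if $|\alpha|+|\beta|>\kappa$.\\
$(iv)$ $X_1,X_2,\dots$ are finite-dimensional subspaces of $X$, and $\dist_{H^m}(\psi,X_J)\to0$ for each $\psi\in X$.
\end{hypothesis}

Condition $(iii)$ only fixes notation, since $\kappa=2m$ is always allowed. Let $L_\pm$ be the operators with coefficients $a^\pm_{\alpha\beta}$. Translating $u$ to $\pm\infty$ shows that they also satisfy \eqref{2.1}. We fix a simply connected domain $\cU$ with
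\[
z_0\in\cU\subseteq\rho(L_+)\cap\rho(L_-),
\]
where $\rho(\cdot)$ denotes the resolvent set.

Put $\cV_J=H^m(\bbR;X_J)$. Then $\dist(u,\cV_J)\to0$ for each $u\in\cV$. The Galerkin problem is to find $u\in\cV_J$ with
\begin{equation}\label{2.2}
\langle(L-z)u,v\rangle=\langle f,v\rangle,\quad v\in\cV_J .
\end{equation}
If it is uniquely solvable for all $f\in\cW$, we write $u=R_J(z)f$. We define $R_{\pm,J}(z)$ in the same way. The value $J=\infty$ is allowed, with $\cV$ in place of $\cV_J$, and is omitted from the notation. When $R_J$ acts in $\cH$, it stands for $\iota R_J\iota^*$. From \eqref{2.2} one obtains
\begin{align}
R_J-R_{\pm,J}&=-R_J(L-L_\pm)R_{\pm,J},\label{2.3}\\
R-R_J&=\big(I-R_J(L-z)\big)R,\qquad \big(I-R_J(L-z)\big)\big|_{\cV_J}=0.\label{2.4}
\end{align}

\subsection{Weights and stability}
Given $k\in\bbZ$, let $\phi(x)=\jb{x-k}$. For $|b|\le1$ put
\[
\cH^b=e^{-b\phi}\cH,\qquad \cV^b=e^{-b\phi}\cV,\qquad \cW^b=e^{-b\phi}\cW=(\cV^{-b})^*,
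\]
normed so that multiplication by $e^{-b\phi}$ is isometric. No constant below depends on $k$. By a \emph{link} we mean one of the maps
\[
\partial^\beta\colon\cV^b\to\cH^{b'},\qquad(\partial^\beta)^*\colon\cH^b\to\cW^{b'},\qquad b'<b .
\]
Its \emph{gain} is $m-|\beta|$. In particular, $\iota$ and $\iota^*$ define links of gain $m$.

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}.\\
$(i)$ A link $F$ of gain $t$ satisfies $\mathsf s_l(F)\le Cl^{-t/d}$, $l\ge1$.\\
$(ii)$ Suppose that $\|R_J(z)\|_{\cW\to\cV}\le M$ for $J_0\le J\le\infty$ and $z$ in a bounded set. Then there is $\gamma>0$ such that $R_J(z)$ defines mutually consistent operators $\cW^b\to\cV^b$, $|b|\le\gamma$, of norm at most $2M$. They converge strongly to $R(z)$ as $J\to\infty$. The same holds for $L_\pm$.
\end{lemma}
\begin{proof}
$(i)$ For $t=0$ the assertion just means that $F$ is bounded. Let $t>0$. By duality it suffices to consider $\partial^\beta$. The map $e^{b\phi}\partial^\beta e^{-b\phi}$ is bounded from $\cV$ to $H^t$, so we need only consider $e^{-\epsilon\phi}\colon H^t\to L^2$ with $\epsilon=b-b'$. The embedding $H^t(I_i\times\Omega)\to L^2(I_i\times\Omega)$ has at most $C\lambda^{-d/t}$ singular values larger than $\lambda$. Restricting to the cells $I_i\times\Omega$, we see that our map has at most $C\sum_i(e^{-\epsilon|i-k|}/\lambda)^{d/t}\le C'\lambda^{-d/t}$ such singular values.

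$(ii)$ By Leibniz's rule, $\|e^{b\phi}Le^{-b\phi}-L\|_{\cV\to\cW}\le C|b|$. Let $C|b|M\le1/2$ and $f\in\cW^b$. A Neumann series shows that exactly one $u\in e^{-b\phi}\cV_J$ satisfies \eqref{2.2} for all compactly supported $v\in\cV_J$, and that $\|u\|_{\cV^b}\le2M\|f\|_{\cW^b}$. The spaces are nested, so uniqueness gives consistency. The factor $I-R_J(L-z)$ in \eqref{2.4} is uniformly bounded on $\cV^b$ and vanishes on $e^{-b\phi}\cV_J$. Hence it tends strongly to zero.
\end{proof}

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1}. The spectrum of $L$ in $\cU$ consists of isolated eigenvalues of finite algebraic multiplicity. On each compact subset of $\rho(L)$, the operators $R_J(z)\colon\cW\to\cV$ exist and are uniformly bounded for large $J$. The same holds for $R_{\pm,J}(z)$ on compact subsets of $\rho(L_\pm)$.
\end{lemma}
\begin{proof}
In this proof, resolvents without an argument are taken at $z_0$. There they are uniformly bounded by \eqref{2.1}. Lemma \ref{l2.2} gives $\|\chi_lR_J\chi_k\|\le Ce^{-\gamma|l-k|}$ in $\cH$, and likewise for $R_{\pm,J}$. By Schur's test, if a sequence $E_\nu$ obeys such a bound uniformly, then
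\begin{equation}\label{2.5}
\sup_k\|E_\nu\chi_k\|\to0\quad\text{implies}\quad\|E_\nu\|\to0 .
\end{equation}
The map $\iota^*\chi_k\colon\cH\to\cW$ is compact. Strong convergence therefore gives $\|(R-R_J)\chi_k\|\to0$ for each $k$. The same holds for $L_\pm$, where the norm does not depend on $k$. Moreover, by \eqref{2.3},
\begin{equation}\label{2.6}
\sup_{J\le\infty}\|(R_J-R_{\pm,J})\chi_k\|\le C\max_{\alpha,\beta}\big\|(a_{\alpha\beta}-a^\pm_{\alpha\beta})e^{-\gamma\jb{x-k}}\big\|_{L^\infty}\underset{k\to\pm\infty}{\longrightarrow}0 .
\end{equation}
Thus \eqref{2.5} yields $R_{\pm,J}\to R_\pm$ and $R_J\to R$ in the norm of $\cB(\cH)$. With $\zeta=z-z_0$, the uniform bounds now follow from
\[
R_J(z)=R_J+\zeta R_J(I-\zeta R_J)^{-1}R_J .
\]

By \eqref{2.5} and \eqref{2.6}, the operators $(R-R_\pm)\chi_\pm$ and $[R_\pm,\chi_+]$ are norm limits of their products with $\sum_{|k|\le\nu}\chi_k$. Hence they are compact. For $z\in\cU$, the operator $\sum_\pm(I-\zeta R_\pm)^{-1}\chi_\pm$ is then an inverse of $I-\zeta R$ modulo compact operators. The analytic Fredholm theorem gives the assertion about the spectrum.
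\end{proof}

\subsection{The Evans function}
Fix a simply connected domain $\cU'$ containing $z_0$ whose closure is a compact subset of $\cU$. Such domains exhaust $\cU$. Let $J$ be so large that $R_{\pm,J}(z)$ exist on $\cU'$.

Give $X_J$ the inner product of $L^2(\Omega;\bbC^n)$. On $\cV_J$ one has
\[
\langle Lu,v\rangle=\sum_{i,l=0}^m\int_\bbR\big(\mathsf a_{il}(x)u^{(l)},v^{(i)}\big)\,dx
\]
with bounded matrix functions $\mathsf a_{il}$. Inserting $e^{i\xi x}u$ in \eqref{2.1} and letting $\xi\to\infty$ shows that $\Re\mathsf a_{mm}\ge c$ almost everywhere. Define quasi-derivatives by $u_{[m+1]}=0$ and $u_{[i]}=\sum_l\mathsf a_{il}u^{(l)}-u_{[i+1]}'$. For $f\in L^2(\bbR;X_J)$, equation \eqref{2.2} reads $u_{[0]}-zu=f$. Put
\[
Y=\big(u,\dots,u^{(m-1)},u_{[1]},\dots,u_{[m]}\big)\in\bbC^{2N},\qquad N=m\dim X_J .
\]
Eliminating $u^{(m)}$ by means of $\mathsf a_{mm}^{-1}$, we obtain
\begin{equation}\label{2.7}
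Y'=A(x,z)Y+\sB f,\qquad u=\sC Y,\qquad \dot A=\sB\sC,\qquad \sC\sB=0 .
\end{equation}
Here a dot denotes $d/dz$, and $\sB f$ has the single nonzero entry $-f$ in the position of $u_{[1]}$. Let $A_\pm(z)$ be the corresponding matrices for $L_\pm$. Then $A-A_\pm$ is integrable on $\bbR_\pm$ and tends to zero at $\pm\infty$.

For $z\in\cU'$, the matrix $A_\pm(z)$ has no imaginary eigenvalue $i\xi$. Otherwise, cutoffs of a solution $e^{i\xi x}u_0$ would contradict the boundedness of $R_{\pm,J}(z)$. At $z=z_0$, a decaying solution on a half-line with $u(0)=\dots=u^{(m-1)}(0)=0$ vanishes, by \eqref{2.1} applied to its extension by zero. So the stable and unstable subspaces of $A_\pm(z_0)$ have dimension at most $N$, and therefore exactly $N$. By continuity this persists on $\cU'$.

Let $\Pi_\pm(z)$ be the stable spectral projection of $A_\pm(z)$, and put
\[
\widetilde\Pi_+=\Pi_+,\qquad\widetilde\Pi_-=I-\Pi_-,\qquad\mu_\pm=\tr\big(A_\pm\widetilde\Pi_\pm\big).
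\]
Choose any basis of the range of $\widetilde\Pi_\pm(z_0)$ and continue it by Kato's equation $\dot r=(d\widetilde\Pi_\pm/dz)r$; see \cite[Sect.\ II.4.2]{Ka80}. This produces an analytic basis of the range of $\widetilde\Pi_\pm(z)$ whose vectors satisfy
\begin{equation}\label{2.8}
\widetilde\Pi_\pm\dot r=0 .
\end{equation}
Let $\omega_\pm(z)\in\Lambda^N\bbC^{2N}$ be the exterior product of this basis.

We recall some standard facts \cite{AGJ90}, \cite{Co78}, \cite{Sa02}. The solutions of $Y'=AY$ that decay at $\pm\infty$ form an $N$-dimensional space, which depends analytically on $z$. If these two spaces are complementary, the equation has an exponential dichotomy on $\bbR$, locally uniformly in $z$. The exterior product $\eta_\pm(x,z)$ of a basis of each space can be normalized by
\begin{equation}\label{2.9}
e^{-\mu_\pm(z)x}\eta_\pm(x,z)\to\omega_\pm(z)\ \text{ as } x\to\pm\infty,\ \text{ locally uniformly in } z ,
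\end{equation}
and it is then analytic in $z$. Integrability of $A-A_\pm$ suffices for \eqref{2.9}. Indeed, $\mu_\pm$ is the simple eigenvalue of extreme real part of the operator induced by $A_\pm$ on $\Lambda^N\bbC^{2N}$, so $e^{-\mu_\pm x}\eta_\pm$ is obtained from a Volterra equation with integrable kernel.

\begin{definition}\label{d2.4}
The Galerkin Evans function is $\cE_J(z)=\eta_+(0,z)\wedge\eta_-(0,z)$.
\end{definition}

It is determined up to a constant factor, which cancels in \eqref{1.2}. It vanishes exactly when \eqref{2.2} with $f=0$ has a nonzero solution. In particular, $\cE_J(z_0)\ne0$.

\subsection{The trace formula}
For $p\ge1$ and $J\le\infty$, define
\begin{equation}\label{2.10}
T_{\pm,J}(z)=\chi_\pm\big(R_J(z)^p-R_{\pm,J}(z)^p\big)\chi_\pm,\qquad \tau_J=\tr T_{+,J}+\tr T_{-,J} .
\end{equation}

\begin{lemma}\label{l2.5}
Assume Hypothesis \ref{h2.1}. Let $J<\infty$ and $z\in\cU'$. Suppose that $R_J(z)$ exists and that $T_{\pm,J}(z)\in\cB_1(\cH)$. Then
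\begin{equation}\label{2.11}
(\log\cE_J)^{(p)}(z)=-(p-1)!\,\tau_J(z).
\end{equation}
\end{lemma}
\begin{proof}
Near $z$, choose analytic $2N\times N$ matrix solutions $Y_\pm$ whose columns have exterior product $\eta_\pm$. Let $Z_\pm$ be the two blocks of $N$ rows of $(Y_+,Y_-)^{-1}$. Then $\Pi=Y_+Z_+=I-Y_-Z_-$ is the dichotomy projection. Put $f_\pm=\tr(Z_\pm\dot Y_\pm)$. From \eqref{2.7} and $\tr(\sB\sC)=0$ one gets
\begin{equation}\label{2.12}
\dot\cE_J/\cE_J=f_+(0)+f_-(0),\qquad f_\pm'=\pm\tr(\Pi\sB\sC),\qquad\dot\mu_\pm=\pm\tr(\Pi_\pm\sB\sC).
\end{equation}

Let $\Gamma$ and $\Gamma_\pm$ be the Green's functions of $d/dx-A$ and $d/dx-A_\pm$ on $\bbR$. They decay exponentially off the diagonal, and $\Gamma(x+0,x)=\Pi(x)$. Hence, locally uniformly in $z$,
\[
\Pi(x)-\Pi_\pm=\int_\bbR\Gamma(x,x')\big(A(x')-A_\pm\big)\Gamma_\pm(x',x)\,dx'\underset{x\to\pm\infty}{\longrightarrow}0 .
\]
Put $\zeta=e^{-\mu_+x}\eta_+$. Since $\Pi\dot Y_+=Y_+(Z_+\dot Y_+)$, we have
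\[
(f_+-x\dot\mu_+)\,\zeta=(\Lambda^N\Pi)\,\dot\zeta .
\]
As $x\to+\infty$, \eqref{2.9} gives $\zeta\to\omega_+\ne0$ and $\dot\zeta\to\dot\omega_+$. By \eqref{2.8}, $(\Lambda^N\Pi_+)\dot\omega_+=0$. Therefore $f_+-x\dot\mu_+\to0$. In the same way, $f_--x\dot\mu_-\to0$ as $x\to-\infty$.

The operator $R_J$ vanishes on the orthogonal complement of $L^2(\bbR;X_J)$. On this subspace it has the kernel $\sC\Gamma(x,x')\sB$, which is continuous because $\sC\sB=0$. Its matrix trace on the diagonal is $\tr(\Pi(x)\sB\sC)$. Integration of \eqref{2.12} now gives
\[
\frac{\dot\cE_J}{\cE_J}=-\lim_{\ell\to\infty}\sum_\pm\int_{0<\pm x<\ell}\tr\big(R_J(z;x,x)-R_{\pm,J}(z;x,x)\big)\,dx ,
\]
locally uniformly in $z$. Differentiate $p-1$ times and use $R_J^{(p-1)}=(p-1)!R_J^p$. The trace of a trace class operator with continuous kernel on a bounded interval is the integral over the diagonal \cite[Theorem 3.9]{Si05}. This proves \eqref{2.11}.
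\end{proof}

\section{Convergence of the renormalized Evans functions}\label{s3}

We call a finite product of links and of bounded operators between the weighted spaces a \emph{chain} if it maps one of these spaces to itself. Its gain is the sum of the gains of its links. We use Horn's inequality
\begin{equation}\label{3.1}
\|F_1\cdots F_\ell\|_1\le\sum_{l\ge1}\mathsf s_l(F_1)\cdots\mathsf s_l(F_\ell),
\end{equation}
in which $\mathsf s_l(F_i)$ may be replaced by $\|F_i\|$; see \cite[Sect.\ II.4]{GK69}. By Lemma \ref{l2.2}, a chain of gain larger than $d$ is of trace class. Its trace norm is at most a constant times the product of the norms of its bounded factors. The same applies to its cyclic permutations, so these all have the same trace \cite[Ch.\ 3]{Si05}.

\begin{theorem}\label{t3.1}
Assume Hypothesis \ref{h2.1}, and let $p\ge1$ be an integer with $\sigma=2m(p+1)-\kappa>d$. Then the functions $\cD_{p,J}$ in \eqref{1.2} converge locally uniformly in $\cU$ to an analytic function $\cD_p$. For $z\in\cU\cap\rho(L)$,
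\begin{equation}\label{3.2}
\cD_p(z)=\exp\bigg(-\int_{z_0}^z(z-\zeta)^{p-1}\sum_\pm\tr\Big(\chi_\pm\big[(L-\zeta)^{-p}-(L_\pm-\zeta)^{-p}\big]\chi_\pm\Big)\,d\zeta\bigg),
\end{equation}
with any path in $\cU\cap\rho(L)$. In particular, $\cD_p$ does not depend on the spaces $X_J$. Its zeros are the eigenvalues of $L$ in $\cU$, and their orders are the algebraic multiplicities.
\end{theorem}
\begin{proof}
\emph{Step 1: uniform bounds.} Let $z$ range over a compact subset of $\cU\cap\rho(L)$, and let $J\le\infty$ be large. Lemmas \ref{l2.2} and \ref{l2.3} then apply. By \eqref{2.3}, $-T_{\pm,J}$ is the strongly convergent sum of the operators
\begin{equation}\label{3.3}
\chi_\pm(\iota R_J\iota^*)^{i-1}\,\iota R_J(\partial^\alpha)^*\,\big[\chi_k(a_{\alpha\beta}-a^\pm_{\alpha\beta})\big]\,\partial^\beta R_{\pm,J}\iota^*\,(\iota R_{\pm,J}\iota^*)^{p-i}\chi_\pm
\end{equation}
over $1\le i\le p$, $|\alpha|+|\beta|\le\kappa$, and $k\in\bbZ$.

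We read \eqref{3.3} from right to left as a chain, with the weight centered at $k$. Start at $b=0$ and lower $b$ at each $\iota^*$, $\iota$, and $\partial^\beta$, in equal steps, so as to arrive in $\cH^{-\gamma}$. The factor in brackets maps $\cH^{-\gamma}$ to $\cH^\gamma$, because it is supported in $I_k\times\Omega$. Lower $b$ again at each remaining $(\partial^\alpha)^*$, $\iota$, and $\iota^*$, so as to arrive in $\cH^{\gamma/2}$. The last factor $\chi_\pm$ maps $\cH^{\gamma/2}$ to $\cH$ with norm at most $e^{-\gamma\dist(k,\bbR_\pm)/2}$.

The gain of this chain is $\sigma'=2mp+2m-|\alpha|-|\beta|\ge\sigma>d$. So its trace norm is at most
\begin{equation}\label{3.4}
Ce^{-\gamma\dist(k,\bbR_\pm)/2}\,\|a_{\alpha\beta}-a^\pm_{\alpha\beta}\|_{L^\infty(I_k\times\Omega)} .
\end{equation}
This is summable in $k$, and $C$ is independent of $J$ and $z$. Hence $T_{\pm,J}$ are uniformly bounded analytic functions with values in $\cB_1(\cH)$.

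\emph{Step 2: convergence of the traces.} A link of gain $t>0$ lies in $\cB_{\sigma'/t}$. If $B_J\to B$ strongly and $F\in\cB_q$, then $B_JF\to BF$ in $\cB_q$. Cut \eqref{3.3} immediately to the right of each link of positive gain. Only the fixed factor $\chi_\pm$ is left over on the right. Every other piece has the form $B_JF$ by Lemma \ref{l2.2}. By H\"older's inequality, \eqref{3.3} converges in $\cB_1$ as $J\to\infty$. Dominated convergence in $k$ and Vitali's theorem give $\tau_J\to\tau$, locally uniformly in $\cU\cap\rho(L)$.

\emph{Step 3: convergence of $\cD_{p,J}$.} Cover a compact set $K\subset\cU$ by finitely many closed discs in $\cU$ whose boundaries lie in $\rho(L)$. Join these circles to $z_0$ by paths in $\cU\cap\rho(L)$, and let $K'$ be the union of the circles and paths. For large $J$, Lemma \ref{l2.5} and Taylor's formula give
\begin{equation}\label{3.5}
\cD_{p,J}(z)=\exp\bigg(-\int_{z_0}^z(z-\zeta)^{p-1}\tau_J(\zeta)\,d\zeta\bigg),\quad z\in K'.
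\end{equation}
By the maximum principle, $\cD_{p,J}$ converges uniformly on $K$, and
\begin{equation}\label{3.6}
\sup_K|\cD_{p,J}-\cD_p|\le C\sup_{K'}|\tau_J-\tau| .
\end{equation}
Any given path in $\cU\cap\rho(L)$ may be included in $K'$, so \eqref{3.2} follows.

\emph{Step 4: the zeros.} By \eqref{3.2}, $\cD_p$ has no zeros in $\rho(L)$. Let $\lambda\in\cU$ be an eigenvalue with Riesz projection $P_\lambda$, and let $\nu\ge0$ be the order of $\cD_p$ at $\lambda$. Since $(\log\cD_p)^{(p)}=-(p-1)!\,\tau$, the function $\tau(z)-\nu(\lambda-z)^{-p}$ is analytic at $\lambda$. On a small circle around $\lambda$, integration by parts gives
\[
\oint(\lambda-z)^{p-1}R(z)^p\,dz=\oint R(z)\,dz=-2\pi iP_\lambda .
\]
The corresponding integrals for $R_\pm$ vanish. Therefore
\[
\nu=-\frac1{2\pi i}\oint(\lambda-z)^{p-1}\tau(z)\,dz=\sum_\pm\tr(\chi_\pm P_\lambda\chi_\pm)=\tr P_\lambda.\qedhere
\]
\end{proof}

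\begin{remark}\label{r3.2}
The least admissible $p$ is $\max\{1,\lfloor(d+\kappa)/(2m)\rfloor\}$. For the reaction--diffusion fronts of \cite{LMNT09} one has $m=1$ and $\kappa=0$, so $p=1$ suffices for $d=2,3$. For strictly parabolic conservation laws with variable viscosity one has $m=1$ and $\kappa=2$, so $p=2$ suffices in these dimensions.
\end{remark}

\begin{remark}\label{r3.3}
The choice of bases matters. Let $L=-\Delta+V_+\chi_++V_-\chi_-$ on $\bbR\times\bbT^2$ with constants $V_\pm$, and put $k_\pm=(|j|^2+V_\pm-z)^{1/2}$. Up to a constant, the Fourier mode $j$ contributes the factor $(k_++k_-)(k_+k_-)^{-1/2}$ to $\cE_J$. With the bases $(1,\mp k_\pm)$ it would contribute $k_++k_-$. The logarithmic derivative of the latter is $-(2k_+k_-)^{-1}$, which is not summable over $j\in\bbZ^2$.
\end{remark}

\section{Rates of convergence}\label{s4}

\subsection{Upper bounds}
For $t=\nu+\delta$, with an integer $\nu\ge0$ and $0<\delta\le1$, write $\cC^t=C^{\nu,\delta}$. For $t\le0$ put $\cC^t=L^\infty$. Let $\vartheta_{\alpha\beta}=m-\max\{|\alpha|,|\beta|\}$.

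\begin{hypothesis}\label{h4.1}
Hypothesis \ref{h2.1} holds with $\Omega=\bbT^{d-1}$. The space $X_J$ consists of the $\bbC^n$-valued trigonometric polynomials with frequencies in a finite set $S_J\supseteq\{j\in\bbZ^{d-1}:|j|\le J\}$. For some $s>0$, one has $a^\pm_{\alpha\beta}\in\cC^{s-\vartheta_{\alpha\beta}}(\Omega)$ and
\[
\sum_{\pm k\ge0}\esssup_{x\in I_k}\|a_{\alpha\beta}(x,\cdot)-a^\pm_{\alpha\beta}\|_{\cC^{s-\vartheta_{\alpha\beta}}(\Omega)}<\infty .
\]
\end{hypothesis}

\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h4.1}, and let $p\ge1$ and $\sigma=2m(p+1)-\kappa>d$. Then, locally uniformly in $\cU$,
\[
\cD_{p,J}-\cD_p=O\big(J^{d-\sigma}+J^{-2s}\big).
\]
\end{theorem}

Let $Q_J$ be the projection onto the transverse frequencies outside $S_J$, and $Q_{>r}$ that onto the frequencies $|j|>r$. Let $U_h$ be translation by $h$ in $y$. These operators act on all the weighted spaces and commute with links. We say that a bounded operator $B$ is of class $\cC^t$ if $h\mapsto B(h)=U_hBU_h^{-1}$ is of class $\cC^t$ in operator norm. For $t\le0$ this imposes no condition.

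A factor of a chain is called a \emph{coefficient of index $\vartheta$} if it is of class $\cC^{s-\vartheta}$ and its two cyclic neighbors are links of gain at least $\vartheta$. Different coefficients are required to have no common neighbor.

\begin{lemma}\label{l4.3}
Let $T$ be a chain of gain $\sigma>d$ in which one factor is $Q_J$, $J\ge2$. Suppose that all other factors are links, coefficients, or operators of class $\cC^s$. Let $M$ be the product of the norms of the factors of the last two kinds, each taken in its class. If there is only one coefficient, then
\begin{equation}\label{4.1}
|\tr T|\le CM\big(J^{d-\sigma}+J^{-2s}\big).
\end{equation}
If there are several coefficients, all of index $m$, then \eqref{4.1} still holds, except that a factor $\log J$ is added when $s=m$ and $\sigma=d+2m$.
\end{lemma}
\begin{proof}
A link of gain $t$ has norm $O(J^{-t})$ on the range of $Q_{>cJ}$. Suppose that links of combined gain at least $i$ are restricted in this way. Then the sum in \eqref{3.1} is at most a constant times the product of the norms of the bounded factors times
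\begin{equation}\label{4.2}
\Sigma_i=\sum_{l\ge1}\min\big\{J^{-1},l^{-1/d}\big\}^i\,l^{-(\sigma-i)/d}\le C
\begin{cases}
J^{-i},&i<\sigma-d,\\
J^{d-\sigma}\log J,&i=\sigma-d,\\
J^{d-\sigma},&i>\sigma-d .
\end{cases}
\end{equation}

By cyclicity we may assume that $T=Q_JF_1\cdots F_\ell Q_J$. Put $r=J/(2\ell)$. Choose a Schwartz function $\varphi$ on $\bbR^{d-1}$ such that $\int\varphi(h)e^{i\xi\cdot h}dh$ equals $1$ for $|\xi|\le1/2$ and $0$ for $|\xi|\ge1$. Split each $B=F_i$ that is not a link as
\[
B=B'+B'',\qquad B'=\int\varphi(h)B(h/r)\,dh ,
\]
the integral being a strong one. Then $B'$ changes frequencies by at most $r$, and $B''$ changes them by more than $r/2$. All moments of $\varphi$ of positive order vanish. So Taylor's formula gives
\begin{equation}\label{4.3}
\|B'\|\le C\|B\|,\qquad\|B''\|\le CJ^{-t_+}\|B\|_{\cC^t},\qquad t_+=\max\{t,0\}.
\end{equation}
Expand $T$ accordingly.

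Consider first a term with at most one doubly primed factor. Every link is connected to one of the two projections $Q_J$ through links and primed factors only. It may therefore be multiplied by $Q_{>J/2}$ without changing the term. The trace norm of the term is at most $CM\Sigma_\sigma\le CMJ^{d-\sigma}$.

In any other term, select two doubly primed factors. Let $\vartheta_1,\vartheta_2$ be their indices, where an operator of class $\cC^s$ has index $0$. Since $(I-Q_{>r/4})B''(I-Q_{>r/4})=0$, we have
\[
B''=Q_{>r/4}B''+(I-Q_{>r/4})B''Q_{>r/4} .
\]
After this further splitting, one neighbor of each selected coefficient is restricted to frequencies above $r/4$. By \eqref{4.3}, the term has trace norm at most $CMJ^{-e}\Sigma_i$, where
\[
e=(s-\vartheta_1)_++(s-\vartheta_2)_+,\qquad i=\vartheta_1+\vartheta_2,\qquad e+i\ge2s .
\]
By \eqref{4.2}, this obeys \eqref{4.1} unless $e=0$ and $i=\sigma-d$. The equality $e=0$ requires two coefficients. In that case $i=2m$ and $s\le m$, and the bound is $CMJ^{-2m}\log J$. For $s<m$ this is again at most $CMJ^{-2s}$.
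\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.2}]
We first check that $L\colon\cV^b\to\cW^b$ is of class $\cC^s$. The form of a term of $L(h)$ is $(a_{\alpha\beta}U_{-h}\partial^\beta u,U_{-h}\partial^\alpha v)$. Its $h$-derivatives of order at most $\vartheta_{\alpha\beta}$ are the forms of linear combinations of
\[
(\partial^{\alpha+\alpha'})^*a_{\alpha\beta}(x,y+h)\,\partial^{\beta+\beta'},\qquad|\alpha'|+|\beta'|\le\vartheta_{\alpha\beta}.
\]
These operators are bounded from $\cV^b$ to $\cW^b$ and are $\cC^{s-\vartheta_{\alpha\beta}}$ functions of $h$. This proves the claim.

Since $U_h\cV_J=\cV_J$, the operator $R_J(h)=U_hR_JU_h^{-1}$ is the Galerkin resolvent of $L(h)$. Thus
\[
R_J(h)-R_J(h')=-R_J(h)\big(L(h)-L(h')\big)R_J(h').
\]
It follows that $R_J\colon\cW^b\to\cV^b$ is of class $\cC^s$, uniformly in large $J\le\infty$ and locally uniformly in $z\in\cU\cap\rho(L)$. The same holds for $R_{\pm,J}$.

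Now subtract \eqref{3.3} from the same expression with $J=\infty$, changing one resolvent at a time. By \eqref{2.4},
\begin{equation}\label{4.4}
R-R_J=\big(I-R_J(L-z)\big)\,Q_J\,R,
\end{equation}
and similarly for $L_\pm$. Each resulting term is a chain as in Lemma \ref{l4.3}, of gain at least $\sigma$. Its only coefficient is $\chi_k(a_{\alpha\beta}-a^\pm_{\alpha\beta})$, of index $\vartheta_{\alpha\beta}$. The constant $M$ is bounded by \eqref{3.4} with the norm of Hypothesis \ref{h4.1} in place of the $L^\infty$-norm, so it is summable in $k$. Hence $\tau_J-\tau=O(J^{d-\sigma}+J^{-2s})$, and \eqref{3.6} completes the proof.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{t4.4}
Fix $d$, $m$, $\kappa$, and $p\ge1$, and put $\sigma=2m(p+1)-\kappa$. There are scalar operators $L$ and sets $S_J$ as in Hypothesis \ref{h4.1} with the following properties.\\
$(i)$ If $\sigma\le d$: the coefficients are smooth, and there are no polynomials $\theta_J$ of degree less than $p$ for which $e^{\theta_J}\cE_J$ converges locally uniformly to a function that is not identically zero.\\
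$(ii)$ If $\sigma>d$: the coefficients are smooth, and $|\cD_{p,J}(z)-\cD_p(z)|\ge cJ^{d-\sigma}$ for some $z$, some $c>0$, and all large $J$.\\
$(iii)$ If $\sigma>d$, and $s\ge0$ and $0<\varepsilon_J\to0$ are given: the smoothness is $s$, and $\cD_{p,J}-\cD_p$ is not locally uniformly $O(\varepsilon_JJ^{-2s})$. Here $s=0$ means that the coefficients are continuous.\\
One can take $S_J=\{|j|\le J\}$ in $(iii)$, and also in $(i)$ and $(ii)$ if $\kappa$ is even.
\end{theorem}
\begin{proof}
Fix $w\in C_0^\infty(\bbR)$ with $0\le w\le\epsilon$ and $w\not\equiv0$, where $\epsilon$ is small.

$(i)$ and $(ii)$. Take
\begin{equation}\label{4.5}
L=(1-\Delta)^m+w(x)(-i\partial_{y_1})^\kappa,\qquad z_0=0,\qquad\cU=\bbC\setminus[1,\infty),
\end{equation}
and let $z\in[-1,0]$. The Fourier modes decouple. For the mode $j$ and $0\le t\le1$, put
\[
g_t=\big((\jb j^2-\partial_x^2)^m+tj_1^\kappa w-z\big)^{-1}.
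\]
One has $\|g_0\|\le\jb j^{-2m}$, and $g_0^l(x,x)\asymp\jb j^{1-2ml}$ for each $l\ge1$. Hence $g_t=g_0^{1/2}(I+O(\epsilon))g_0^{1/2}$, and for small $\epsilon$,
\[
g_t^{p+1}(x,x)=g_0^{p+1}(x,x)+O\big(\epsilon\|g_0\|^pg_0(x,x)\big)\asymp\jb j^{1-2m(p+1)} .
\]
Differentiating $\tr(g_t^p-g_0^p)$ in $t$, we obtain
\[
\tau_J(z)=-\sum_{j\in S_J}j_1^\kappa c_j(z),\qquad
c_j(z)=p\int_0^1\!\!\int_\bbR w(x)g_t^{p+1}(x,x)\,dx\,dt\asymp\jb j^{1-\sigma-\kappa}.
\]

Let $\kappa$ be even and $S_J=\{|j|\le J\}$. If $\sigma\le d$, then $\tau_J\to-\infty$ on $[-1,0]$. A limit as in $(i)$ would, by \eqref{2.11}, force $\tau_J$ to converge at all but finitely many of these points. This proves $(i)$. If $\sigma>d$, then $\tau_J-\tau\asymp J^{d-\sigma}$ on $[-1,0]$, and \eqref{3.5} gives $(ii)$ with $z=-1$.

If $\kappa$ is odd, add to the ball the half shell $\{J<|j|\le M_J,\ j_1>0\}$. For $\sigma\le d$, choose $M_J$ so large that $\tau_J\le-J$ on $[-1,0]$. For $\sigma>d$, the choices $M_J=J$ and $M_J=2J$ give values of $\log\cD_{p,J}(-1)$ that differ by at least $cJ^{d-\sigma}$. For each $J$, one of the two choices therefore satisfies $(ii)$.

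$(iii)$ Let $\lambda$ be the bottom of the spectrum of $(1-\Delta)^m-w(x)$. Slowly varying test functions show that $\lambda<1$. So $L^0=(1-\Delta)^m-w-\lambda$ is nonnegative and has $0$ as a discrete eigenvalue. Its kernel consists of functions of $x$ alone. Choose integers $2\le J_1<J_2<\cdots$ with $\varepsilon_{J_\nu-1}\le8^{-\nu}$, and put
\[
f(y)=\frac12\sum_{\nu\ge1}2^{-\nu}J_\nu^{-s-m}\cos(J_\nu y_1),\qquad L=(1+f)^{-1}L^0(1+f)^{-1}.
\]
Then $f\in\cC^{s+m}\cap C^m$, so $L$ has the required smoothness, and only $a_{00}$ depends on $x$. Moreover, $L\ge0$, $L_+=L_-\ge c_0>0$, and $\ker L=(1+f)\ker L^0$. Take $z_0=-1$ and $\cU=\bbC\setminus[c_0,\infty)$. For $J=J_\nu-1$ we have
\begin{equation}\label{4.6}
\|Q_J\psi\|_\cV\ge c\,2^{-\nu}J^{-s}\|\psi\|_\cH,\quad\psi\in\ker L .
\end{equation}

Let $\delta_J$ be the maximum of $|\cD_{p,J}-\cD_p|$ on a small closed disc around $0$. By Theorem \ref{t3.1} and Hurwitz's theorem, $\cD_{p,J}$ has zeros tending to $0$. By the argument principle their sum is $O(\delta_J)$. They are Galerkin eigenvalues and thus nonnegative, so each of them is $O(\delta_J)$. Let $\lambda_J$ be one of them, let $u\in\cV_J$ be a normalized eigenfunction, and let $\psi$ be the orthogonal projection of $u$ onto $\ker L$. The spectral gap of $L$ and \eqref{2.1} give
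\[
\lambda_J=\langle L(u-\psi),u-\psi\rangle\ge c\|u-\psi\|_\cV^2\ge c\|Q_J\psi\|_\cV^2 .
\]
In particular $\|\psi\|_\cH\to1$. By \eqref{4.6}, $\delta_J\ge c\,4^{-\nu}J^{-2s}\ge c\,2^\nu\varepsilon_JJ^{-2s}$ for $J=J_\nu-1$ and large $\nu$.
\end{proof}

\begin{remark}\label{r4.5}
For $m=1$ and $s\ge1$, the term $J^{-2s}$ is optimal already for Schr\"odinger operators. Take $\psi=\sech x+w(x)f(y)>0$ and $L=-\Delta+\Delta\psi/\psi$. The potential is of class $\cC^{s-1}$ and tends exponentially to $1$. One has $L\ge0$ and $\ker L=\bbC\psi$, and \eqref{4.6} holds. So the last paragraph of the proof applies unchanged.
\end{remark}

\section{Modified Fredholm determinants}\label{s5}

\subsection{Arbitrary dimension}
Suppose that $\kappa=0$ and $L_+=L_-=L_0$, so that $W=L-L_0$ is a matrix potential. Write $G_J(z)$ for the Galerkin resolvent of $L_0$, and set
\[
\cF_{q,J}(z)={\det}_q\big(I+WG_J(z)\big),\qquad\cF_q(z)={\det}_q\big(I+WG(z)\big).
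\]
We refer to \cite[Ch.\ 9]{Si05} for modified determinants. In the setting of \cite{GLZ08}, the identity $\det_2(I+AB)=\det_2(I+BA)$ shows that $\cF_{2,J}$ and $\cF_2$ are the functions in \eqref{1.1}.

\begin{theorem}\label{t5.1}
Assume Hypothesis \ref{h2.1} with $\kappa=0$ and $L_+=L_-$, and let $q$ be an integer with $2mq>d$. Then there are constants $c_J\ne0$ such that
\begin{equation}\label{5.1}
\cF_{q,J}=c_Je^{\Theta_{q,J}}\cE_J,\qquad\Theta_{q,J}=\sum_{l=1}^{q-1}\frac{(-1)^l}{l}\tr\big((WG_J)^l\big),
\end{equation}
and $\cF_{q,J}\to\cF_q$ locally uniformly in $\cU$. Under Hypothesis \ref{h4.1},
\begin{equation}\label{5.2}
\cF_{q,J}-\cF_q=O\big(J^{d-2mq}+J^{-2s}\big)
\end{equation}
locally uniformly, with an additional factor $\log J$ if $s=m$ and $2m(q-1)=d$. Neither exponent can be improved.
\end{theorem}
\begin{proof}
Let $J<\infty$ and $u=G_Jf$. In \eqref{2.7}, the map $f\mapsto Y$ is bounded from $L^2$ to $H^1$, and $\|u\|_{H^1(I_k)}\le C_J\|Y\|_{L^2(I_k)}$. So $\chi_kG_J$ factors twice through the Hilbert--Schmidt embedding $H^1(I_k)\to L^2(I_k)$. Summation over $k$ gives $WG_J\in\cB_1$. By Lemma \ref{l2.5} with $p=1$,
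\[
\frac d{dz}\log\det(I+WG_J)=\tr(G_J-R_J)=\frac d{dz}\log\cE_J
\]
near $z_0$. This proves \eqref{5.1}.

The operator $\chi_kW\iota G_J\iota^*$ is a chain with two links, both in $\cB_{2q}$. As in Steps 1 and 2 of the proof of Theorem \ref{t3.1}, $WG_J\to WG$ in $\cB_q$, with locally uniform bounds. Hence $\cF_{q,J}\to\cF_q$ locally uniformly.

For \eqref{5.2} we use the formula
\[
d\log{\det}_q(I+K)=(-1)^{q-1}\tr\big((I+K)^{-1}K^{q-1}\,dK\big).
\]
The operators $L_0+tW$, $0\le t\le1$, satisfy \eqref{2.1} uniformly. Denote their Galerkin resolvents by $R_{t,J}$. Then
\begin{align*}
\log\cF_{q,J}(z_0)&=\int_0^1(-t)^{q-1}\tr\big(WR_{t,J}(WG_J)^{q-1}\big)\big|_{z=z_0}\,dt,\\
\frac d{dz}\log\cF_{q,J}&=(-1)^{q-1}\tr\big(WR_J(WG_J)^{q-1}G_J\big),
\end{align*}
also for $J=\infty$. Write the leftmost $W$ as $\sum_k\chi_kW$. Let the weight decrease from $0$ to $-\gamma$ along the remaining factors, and regard $\chi_kW$ as a map from $\cH^{-\gamma}$ to $\cH$. This gives chains of gain $2mq$ and $2m(q+1)$, in which each $W$ is a coefficient of index $m$. Change one resolvent at a time, apply \eqref{4.4} and Lemma \ref{l4.3}, and sum over $k$. Integration in $z$ and the maximum principle, as in the proof of \eqref{3.6}, give \eqref{5.2}.

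The proof of Theorem \ref{t4.4}\,$(iii)$ uses only the zeros, so it shows that the exponent $-2s$ is optimal here too. For the other exponent, take \eqref{4.5} with $\kappa=0$ and $z=0$. The mode $j$ contributes the factor $\det_q(I+K_j)$, where $K_j=w^{1/2}g_0w^{1/2}$ and $0\le K_j\le I$. Thus $(-1)^{q-1}\log\det_q(I+K_j)\asymp\tr K_j^q$. The Fourier transform gives $\tr K_j^l\asymp\jb j^{1-2ml}$ for $l=1,2$. Logarithmic convexity in $l$ then gives $\tr K_j^q\ge c\jb j^{1-2mq}$. The sum over $|j|>J$ is at least $cJ^{d-2mq}$.
\end{proof}

\subsection{Exact asymptotics in dimensions two and three}
Let $G=(-\Delta+V_\infty-z)^{-1}$ on $\bbR\times\bbT^{d-1}$, where $V_\infty>0$ and $d\in\{2,3\}$. Put $Q=Q_{>J}$ and $P=I-Q$. As in \cite{GLZ08}, let
\[
\cF_2={\det}_2(I+GW),\qquad\cF_{2,J}={\det}_2(I+PGWP).
\]
We now drop Hypothesis \ref{h2.1} and assume only that the complex-valued function $W$ lies in $L^2$. This is exactly the condition for $GW\in\cB_2$. Put $\widehat W(\eta,l)=\int We^{-i(\eta x+l\cdot y)}\,dx\,dy$ and
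\[
\|W\|_{\log}^2=\sum_l\log(2+|l|)\int_\bbR|\widehat W(\eta,l)|^2\,d\eta .
\]
This norm is finite under the hypotheses of \cite[Theorem 4.9]{GLZ08}.

\begin{theorem}\label{t5.2}
Let $W\in L^2(\bbR\times\bbT^{d-1})$.\\
$(i)$ If $d=3$, or if $d=2$ and $\|W\|_{\log}<\infty$, then \eqref{1.4} holds locally uniformly in $\bbC\setminus[V_\infty,\infty)$.\\
$(ii)$ If $d=2$, then $\cF_{2,J}-\cF_2=o(J^{-2}\log J)$ locally uniformly. For every sequence $0<\varepsilon_J\to0$, there is a real, continuous, compactly supported $W$ for which $\cF_{2,J}(0)-\cF_2(0)$ is not $O(\varepsilon_JJ^{-2}\log J)$.
\end{theorem}
\begin{proof}
Let $g(\xi,j)=(\xi^2+|j|^2+V_\infty-z)^{-1}$ and $B=G^{1/2}WG^{1/2}$, where $G^{1/2}$ is the Fourier multiplier $g^{1/2}$. Then
\begin{equation}\label{5.3}
\|QB\|_2^2=(2\pi)^{-2d}\sum_l\int d\eta\,|\widehat W(\eta,l)|^2\sum_{|j|>J}\int|g(\xi,j)g(\xi-\eta,j-l)|\,d\xi .
\end{equation}
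Put $a=\jb j$ and $b=\jb{j-l}$. Locally uniformly in $z$, the inner integral is comparable to
\begin{equation}\label{5.4}
\int\frac{d\xi}{(\xi^2+a^2)((\xi-\eta)^2+b^2)}=\frac{\pi(a+b)}{ab\,(\eta^2+(a+b)^2)}\le\frac{\pi}{ab(a+b)} .
\end{equation}
The terms with $b\ge a/2$ sum to $O(J^{d-4})$. If $b<a/2$, then $a/2\le|l|\le3a/2$, and so $|l|\ge J/2$. These terms sum to at most $C|l|^{-2}\sum_{|j'|\le|l|}\jb{j'}^{-1}$. This is $O(|l|^{-1})$ for $d=3$ and $O(|l|^{-2}\log|l|)$ for $d=2$. The same estimates apply to $BQ$. Consequently,
\begin{equation}\label{5.5}
\beta_J:=\|QB\|_2+\|BQ\|_2\le C\rho_J^{1/2}\|W\|_*
\end{equation}
in each of the following three cases:
\[
(d,\rho_J,\|\cdot\|_*)=(3,\,J^{-1},\,\|\cdot\|_{L^2}),\quad(2,\,J^{-2},\,\|\cdot\|_{\log}),\quad(2,\,J^{-2}\log J,\,\|\cdot\|_{L^2}).
\]
Without the restriction on $j$, the computation gives $\|B\|_2\le C\|W\|_{L^2}$. The identities $\cF_2=\det_2(I+B)$ and $\cF_{2,J}=\det_2(I+PB)$ hold for bounded $W$ by cyclicity, and hence for all $W\in L^2$.

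Suppose that $\cF_2(z)\ne0$. Put $E=B(I+B)^{-1}\in\cB_2$ and $M=QE=QB-QBE$. Then $I+PB=(I-M)(I+B)$, and the product formula for $\det_2$ gives
\[
\cF_{2,J}/\cF_2={\det}_2(I-M)\,e^{\tr(MB)} .
\]
Here $\tr(MB)=\tr(QB^2)-\tr(QBE\,BQ)$, and $\|QBE\|_2\le\|QB\|\,\|E\|_2$. Also $\log\det_2(I-M)=-\frac12\tr M^2+O(\|M\|\,\|M\|_2^2)$. It follows that
\begin{equation}\label{5.6}
\log\frac{\cF_{2,J}}{\cF_2}=\mathfrak q_J(W)+O\big(\|QB\|\,\beta_J\big),\qquad
\mathfrak q_J(W)=\tr(QB^2)-\tfrac12\tr\big((QB)^2\big).
\end{equation}

Assume for the moment that $\widehat W$ is bounded and compactly supported. Then $W$ is bounded and changes frequencies by a bounded amount, so $\|QB\|=O(J^{-2})$. The trace $\tr(QB^2)$ is given by \eqref{5.3} with $\widehat W(\eta,l)\widehat W(-\eta,-l)$ in place of $|\widehat W|^2$ and without absolute values. For $\tr((QB)^2)$ one adds the restriction $|j-l|>J$. By Parseval's identity, both traces equal
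\[
(2\pi)^{-d}\int W^2\,dx\,dy\ \sum_{|j|>J}\frac{\pi}{2|j|^3}+o\big(J^{d-4}\big)
=\frac{J^{d-4}}{8\pi}\int W^2\,dx\,dy+o\big(J^{d-4}\big).
\]
We used that $\sum_{|j|>J}|j|^{-3}$ is asymptotic to $J^{-2}$ for $d=2$ and to $2\pi J^{-1}$ for $d=3$.

Such $W$ are dense for each of the three norms. By \eqref{5.5}, the linear maps $W\mapsto\rho_J^{-1/2}QB$ and the quadratic forms $\rho_J^{-1}\mathfrak q_J$ are uniformly bounded. Hence $\|QB\|=o(\rho_J^{1/2})$ whenever $\|W\|_*<\infty$. Likewise, $\rho_J^{-1}\mathfrak q_J(W)$ tends to $(16\pi)^{-1}\int W^2$ in the first two cases and to $0$ in the third. By \eqref{5.6}, this proves $(i)$ and the upper bound in $(ii)$, locally uniformly away from the zeros of $\cF_2$. These zeros are isolated, since $\cF_2(z)\to1$ as $z\to-\infty$. The maximum principle extends the convergence of $\rho_J^{-1}(\cF_{2,J}-\cF_2)$ across them.

For the last assertion, let $d=2$ and $z=0$. Take $w$ and $J_\nu$ as in the proof of Theorem \ref{t4.4}, and put $W=w(x)\sum_\nu2^{-\nu}\cos(J_\nu y)$. Then $B=B^*$, and $\|B\|\le1/2$ for small $\epsilon$. The function $t-\log(1+t)-\frac29t^2$ is convex on $[-1/2,1/2]$ and has its minimum $0$ at $t=0$. By the min-max principle, the positive and negative eigenvalues of $PBP$ are dominated in modulus by those of $B$. Therefore
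\[
\log\frac{\cF_{2,J}(0)}{\cF_2(0)}\ge\frac29\big(\|B\|_2^2-\|PBP\|_2^2\big)\ge\frac29\|QB\|_2^2 .
\]
Let $J=J_\nu-1$. In \eqref{5.3}, keep only $l=J_\nu$, $|\eta|\le1$, and $J_\nu\le j\le2J_\nu$. By \eqref{5.4},
\[
\|QB\|_2^2\ge c\,4^{-\nu}J^{-2}\log J\ge c\,2^\nu\varepsilon_JJ^{-2}\log J .\qedhere
\]
\end{proof}

\end{document}
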